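# A short proof of the coarse Banach–Stone theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Górak's coarse Banach–Stone theorem, including its quantitative estimate. The same argument yields the signs of the approximating isometry and covers the optimal range $M<\sqrt2$ found by Galego and Porto da Silva. It uses only Urysohn's lemma, compactness, and the connectedness of a half-line.

## 1. Known results and what is new

All topological spaces are nonempty and Hausdorff. Functions are real-valued, and $\|\cdot\|$ is the supremum norm. A bijection $T:C(X)\to C(Y)$ is a *coarse $(M,L)$-quasi-isometry*, where $M\ge1$ and $L\ge0$, if
$$\tfrac1M\|f-f'\|-L\le\|Tf-Tf'\|\le M\|f-f'\|+L\qquad(f,f'\in C(X)).$$

**Górak's theorem** [8, Theorem 2.1]. *Let $X,Y$ be compact, and let $T:C(X)\to C(Y)$ be a bijective coarse $(M,L)$-quasi-isometry with $T0=0$ and $M^2<6/5$. Then there is a homeomorphism $\varphi:X\to Y$ such that*
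$$\big||Tf(\varphi(x))|-|f(x)|\big|\le5(M^2-M)\|f\|+\Delta\qquad(f\in C(X),\ x\in X),$$
*where $\Delta$ depends only on $M$ and $L$, and $\Delta=0$ if $L=0$.*

**Previous work.** For linear $T$, Amir [1] and Cambern [2] showed that $M^2<2$ forces $X$ and $Y$ to be homeomorphic. Cohen [3] showed that this fails at $M^2=2$. Jarosz [10] treated bi-Lipschitz maps with $M$ very close to $1$, and Dutrieux and Kalton [4] treated coarse maps with $M^2<17/16$.

Górak proved the theorem above. By a further argument he obtained a signed estimate with error $26(M-1)\|f\|+\Delta$ [8, Corollary 3.4]. He later treated locally compact spaces for $M^2<16/15$ [9].

The best known result is due to Galego and Porto da Silva [5]. They reached the optimal range $M^2<2$, for locally compact spaces, with an estimate that I recall as having the form (2) below. They extended the result on homeomorphisms to vector-valued functions [6] and to certain subsets of $C_0(X)$ [7].

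**What is new.** The contribution of this note is the proof; I do not claim the range of $M$ or the form of the estimate as new. It is no harder to work with a relation than with a bijection, and doing so makes the application to nets immediate.

**Theorem.** *Let $X,Y$ be compact, let $1\le M<\sqrt2$ and $L\ge0$, and put $\rho(r)=M(r+L)$. Let $\sim$ be a relation between $C(X)$ and $C(Y)$ such that $0\sim0$ and every element of either space is related to some element of the other. Suppose that*
$$\|g-g'\|\le\rho(\|f-f'\|)\quad\text{and}\quad\|f-f'\|\le\rho(\|g-g'\|)\qquad\text{whenever }f\sim g,\ f'\sim g'.\tag{1}$$
*Then there are a homeomorphism $\varphi:X\to Y$ and a continuous function $\lambda:X\to\{\pm1\}$ such that, for all $f\sim g$ and $x\in X$,*
$$|Mg(\varphi(x))-\lambda(x)f(x)|\le(M^2-1)\|f\|+\Delta,\qquad\text{where }\Delta=\frac{M^3(M+1)}{2-M^2}\,L.\tag{2}$$

Three choices make the proof short.

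1. We evaluate functions at *signed* points $(x,\pm1)$. Only one-sided inequalities are then needed, and $\varphi$ and $\lambda$ are constructed together.
2. One explicit function, a minimum of finitely many translates, replaces the nets of peak functions in [8] and their limits.
3. We choose an *arbitrary* candidate image for each point, in each direction. A single test function shows that these choices are mutually inverse, so no analysis of set-valued maps is needed. This test already gives the optimal threshold, because
$$\frac{M(M^2-1)}2<\frac1M\iff M^2<2.$$

**Borrowed ideas.** Going from $X$ to $Y$ and back, and showing that the resulting map is locally constant in the scale, come from Górak [8], who builds on Jarosz [10]. Step 1 is a one-sided relative of a finite-intersection argument of Galego and Porto da Silva (see [6]). They work with sets of the form
$$\{y:\ |Tf(y)-w|\le M\max(\|f\|,|f(x)-v|)+L\ \text{ for all }f\}.$$
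They show that these sets are nonempty for a suitable value $w$, then that they are singletons, and then that they define mutually inverse continuous maps. I describe their method from memory and have not compared the texts line by line. Signed points are the familiar extreme points $\pm\delta_x$ of the dual ball, and taking a minimum is the standard way to find a common point of balls in $C(X)$.

## 2. Proof of the Theorem

Let $X^\pm=X\times\{\pm1\}$. For $p=(x,\sigma)\in X^\pm$, write $f(p)=\sigma f(x)$ and $-p=(x,-\sigma)$. Use the same notation for $Y$. Then $\|f\|=\max_pf(p)$, and we have the following separation property.

> **(U)** If $p\ne p'$ and $r>0$, there is an $f$ with $\|f\|=f(p)=r$ and $f(p')=-r$.

Indeed, take a constant function if $p'=-p$, and use Urysohn's lemma otherwise.

### Step 1. A point map at each scale

*For every $t>0$ there is a map $\Phi_t:X^\pm\to Y^\pm$ such that*
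$$f\sim g,\quad\|f\|\le r,\quad f(p)+r\ge t\qquad\Longrightarrow\qquad g(\Phi_tp)+\rho(r)\ge\rho^{-1}(t).\tag{3}$$

Fix $p=(x,\sigma)$. Each triple $(f,g,r)$ satisfying the left side of (3) imposes a closed condition on the point $\Phi_tp$. Since $Y^\pm$ is compact, it suffices to satisfy finitely many of these conditions, given by $(f_i,g_i,r_i)$ for $1\le i\le n$. Put
$$h=\sigma\min_i\,(\sigma f_i+r_i)\in C(X).$$
Then $h(p)\ge t$. Also $\sigma f_i-r_i\le0\le\sigma h\le\sigma f_i+r_i$ on $X$, so $\|h-f_i\|\le r_i$.

Choose $k\in C(Y)$ with $h\sim k$, and $q\in Y^\pm$ with $k(q)=\|k\|$. By (1) and $0\sim0$, for every $i$,
$$g_i(q)+\rho(r_i)\ge k(q)=\|k\|\ge\rho^{-1}(\|h\|)\ge\rho^{-1}(t).$$
Thus $q$ satisfies all $n$ conditions, as required.

The hypotheses are symmetric in $X$ and $Y$, so there are also maps $\Psi_t:Y^\pm\to X^\pm$ with the analogous property. Fix any choice of the maps $\Phi_t$ and $\Psi_t$.

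### Step 2. There and back

For $t>0$, put
$$\alpha(t)=\rho\big(\rho(\rho(t/2))-t/2\big)\ge0,\qquad I_t=\{s:\ \alpha(t)<s\le\rho^{-1}(t)\}.$$

*If $s\in I_t$, then $\Psi_s\Phi_t=\mathrm{id}$ and, symmetrically, $\Phi_s\Psi_t=\mathrm{id}$.*

Let $q=\Phi_tp$ and $p'=\Psi_sq$, and suppose that $p'\ne p$. Take $f$ as in (U) with $r=t/2$, and choose $g$ with $f\sim g$. Then $\|g\|\le\rho(r)$, and (3) gives
$$g(q)+\rho(r)\ge\rho^{-1}(t)\ge s.$$
So the analogue of (3) for $\Psi_s$ applies with radius $\rho(r)$. It gives
$$f(p')+\rho(\rho(r))\ge\rho^{-1}(s).$$
Since $f(p')=-t/2$, this says that $s\le\alpha(t)$, a contradiction.

### Step 3. The scale does not matter

Expanding the definitions gives
$$\alpha(t)=\tfrac12M(M^2-1)t+(M+M^2+M^3)L,\qquad\rho^{-1}(t)=t/M-L.$$
Hence
$$\rho^{-1}(t)-\alpha(t)=\frac{(1+M^2)(2-M^2)}{2M}\,(t-t_0),\qquad\text{where }t_0=\frac{2M(M+1)L}{2-M^2}.$$
As $M^2<2$, the interval $I_t$ has positive length for every $t>t_0$.

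Let $t>t_0$. Then $\rho(t)>t_0$, so $I_{\rho(t)}$ contains its right endpoint $t$. By Step 2,
$$\Phi_t\Psi_{\rho(t)}=\mathrm{id}\qquad\text{and}\qquad\Psi_s\Phi_t=\mathrm{id}\quad(s\in I_t).$$
Therefore $\Phi_t$ is a bijection, and its inverse is $\Psi_s$ for every $s\in I_t$.

For $t'$ near $t$, the intervals $I_t$ and $I_{t'}$ meet, so $\Phi_{t'}=\Phi_t$. Since $(t_0,\infty)$ is connected, all the maps $\Phi_t$ with $t>t_0$ equal one bijection $\Phi$.

Given $f\sim g$ and $p\in X^\pm$, apply (3) with any $r>\|f\|+t_0$ and with $t=f(p)+r>t_0$. After multiplication by $M$, the conclusion reads
$$Mg(\Phi p)\ge f(p)-(M^2-1)r-M(M+1)L.$$
Let $r$ decrease to $\|f\|+t_0$. Since $(M^2-1)t_0+M(M+1)L=\Delta$, the point $q=\Phi p$ satisfies
$$Mg(q)\ge f(p)-(M^2-1)\|f\|-\Delta\qquad\text{for all }f\sim g.\tag{4}$$

### Step 4. $\Phi$ is an odd homeomorphism

Let $G$ be the set of pairs $(p,q)\in X^\pm\times Y^\pm$ satisfying (4). It is closed and contains the graph of $\Phi$.

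Let $(p,q)\in G$ and put $p'=\Phi^{-1}(-q)$. We claim that $p=-p'$. Otherwise, for every $r>0$, property (U) gives an $f$ with $f(p)=f(p')=\|f\|=r$. Adding (4) for $(p,q)$ and for $(p',-q)$ yields
$$0\ge2(2-M^2)r-2\Delta,$$
which is false for large $r$.

Thus $p=-\Phi^{-1}(-q)$ for every $(p,q)\in G$. Applied to the pairs $(\Phi^{-1}q,q)$, this shows that $\Phi$ is odd. It then shows that $G$ is exactly the graph of $\Phi$. A bijection between compact Hausdorff spaces with closed graph is a homeomorphism.

Write $\Phi(x,1)=(\varphi(x),\lambda(x))$, so that $\Phi(x,\sigma)=(\varphi(x),\sigma\lambda(x))$. Then $\varphi$ and $\lambda$ are continuous. The map $\varphi$ is bijective because $\Phi$ is, so it is a homeomorphism. Finally, (4) at $p=(x,1)$ and at $p=(x,-1)$ gives (2). $\qquad\blacksquare$

## 3. Górak's statements

**Corollary 1.** *Let $X,Y$ be compact, and let $T:C(X)\to C(Y)$ be a bijective coarse $(M,L)$-quasi-isometry with $T0=0$ and $M<\sqrt2$. Then there are a homeomorphism $\varphi:X\to Y$ and a continuous $\lambda:X\to\{\pm1\}$ such that, for all $f$ and $x$,*
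$$\big||Tf(\varphi(x))|-|f(x)|\big|\le|Tf(\varphi(x))-\lambda(x)f(x)|\le3(M-1)\|f\|+\Delta,$$
*with $\Delta$ as in (2).*

*Proof.* The relation defined by $f\sim g\iff g=Tf$ satisfies the hypotheses of the Theorem. Dividing (2) by $M$ and using the triangle inequality, we get
$$|Tf(\varphi(x))-\lambda(x)f(x)|\le\Big(M-\frac1M\Big)\|f\|+\Big(1-\frac1M\Big)\|f\|+\frac\Delta M.$$
The coefficient of $\|f\|$ is $(M-1)(M+2)/M\le3(M-1)$. $\qquad\blacksquare$

We have $3(M-1)\le5(M^2-M)$, and $\Delta=0$ when $L=0$. So Corollary 1 contains Górak's theorem in full, together with his stability results [8, Theorem 3.3 and Corollary 3.4].

The next corollary contains his statement about nets, with $2$ in place of $6/5$. Here $l(\cdot)$ denotes the Lipschitz constant. The only property of a net that we use is that every point of the space lies within a fixed distance of it.

**Corollary 2.** *Let $X,Y$ be compact. If $T$ is a bijection from a net $N\subset C(X)$ onto a net in $C(Y)$ and $l(T)\,l(T^{-1})<2$, then $X$ and $Y$ are homeomorphic.*

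*Proof.* After translating the nets and rescaling the second one, we may assume that $0\in N$, $T0=0$ and $l(T)=l(T^{-1})=M\in[1,\sqrt2)$. Choose $\varepsilon$ such that every point of either space is within $\varepsilon$ of a point of its net. Declare $f\sim g$ if some $a\in N$ satisfies $\|f-a\|\le\varepsilon$ and $\|g-Ta\|\le\varepsilon$. By the triangle inequality, (1) holds with $L=4\varepsilon$, so the Theorem applies. $\qquad\blacksquare$

## 4. Complement: locally compact spaces

This section is not needed for Górak's theorem. It shows that the same proof covers the setting of [5].

**Proposition.** *The Theorem holds for $C_0(X)$ and $C_0(Y)$, with $X,Y$ locally compact and $\Delta=(M^2-1)\rho(t_0)+M(M+1)L$.*

*Proof.* Norms are still attained, and (U) holds by the locally compact form of Urysohn's lemma. Three changes are needed.

In Step 1, consider only $t>t_0$, which is equivalent to $\rho^{-1}(t)>\rho(t/2)$. A triple with $f(p)=\|f\|=r=t/2$ then imposes the condition $g(q)\ge\rho^{-1}(t)-\rho(t/2)>0$. This defines a compact set, so the finite-intersection argument still applies. To ensure that $h\in C_0(X)$, include in the minimum one function $u\in C_0(X)$ with $u\ge0$ and $u(x)=t$.

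In Steps 2 and 3, replace $I_t$ by $I_t\cap(t_0,\infty)$. This interval has positive length for $t>\rho(t_0)$. So Step 3 goes through with $\rho(t_0)$ as the threshold in place of $t_0$, and gives (4) with the stated $\Delta$.

Step 4 shows as before that $\Phi$ is odd and has closed graph. Given $p_0$, choose $f\sim g$ with $f(p_0)=\|f\|$ so large that the right side of (4) exceeds $1$ at $p_0$. Then $\Phi$ maps a neighbourhood of $p_0$ into the compact set $\{q:Mg(q)\ge1\}$. Since its graph is closed, $\Phi$ is continuous at $p_0$. Finally, $\Phi^{-1}=\Psi_s$ for all large $s$, so $\Phi^{-1}$ is continuous by symmetry. The rest of Step 4 is unchanged. $\qquad\blacksquare$
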